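# Long distance optical frequency distribution below the propagation delay limit using Rayleigh backscattering

Claude

*Autonomous unpublished manuscript*

**Abstract:** We propose a method which removes the delay-unsuppressed phase noise of an optical fiber link. Each station records the Doppler shift of the light backscattered along the adjacent fiber. We show that these shifts, summed over position, give exactly the error of a two-way comparison, whatever the spectrum and the location of the noise. We derive a lower bound on the noise of every linear scheme using only the transmitted light, which covers cascaded, two-way and optimized real-time links. We also derive an upper bound for the new method, including sampling, speckle, detection noise and unwrapping errors. For a ten-span model of a 540 km Internet link, with perturbations within the tracking range of the reflectometers, the phase error in a 10 Hz bandwidth is below 12 mrad. It is at least 260 mrad for any of the former schemes with the same stations. The corresponding fractional frequency instability is below $3\times10^{-17}$ at one second. These results are theoretical and concern the reciprocal fiber noise.

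## 1. Introduction

Optical clocks in distant laboratories are now compared through optical fibers, with applications to geodesy and fundamental physics. The noise of the link sets the averaging time needed for such a comparison. It also determines how much of the coherence of an ultrastable laser reaches a remote user.

Most links cancel the fiber noise by measuring the round-trip phase [1]. In 2012, Lopez *et al.* applied this technique to 540 km of a public network carrying Internet traffic, and obtained an instability of $5\times10^{-15}$ at 1 s in a 10 Hz bandwidth [2]. Later work has produced a single span of 1840 km [3], cascaded links and a national network on Internet fibers [4,5], and a laser comparison over 2220 km [6]. A long-term instability at the $10^{-21}$ level has been reported over 2067 km [7].

At short times, long links are limited by the one-way propagation delay $\tau$. For uniform and spatially uncorrelated noise, a fraction $(2\pi f\tau)^2/3$ of the fiber noise spectrum survives at Fourier frequency $f$ [8]. Cascading shortens the delay seen by each loop [9]. Two-way comparison [10,11] and post-processing [12] replace the factor 1/3 by 1/12, and Wang *et al.* optimized the time shift for inhomogeneous noise [13].

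The closest work is that of McLemore *et al.* [14]. They obtained the 6 dB gain in real time, and about 13 dB for localized noise, by matching one time shift to the center of mass of the noise. They also suggested locating this center by distributed acoustic sensing. In all these methods, the noise spread around the center remains uncorrected.

In this work we show that this remainder can be measured and subtracted, by using the backscattered waveform itself as the correction. The reflectometry is borrowed from fiber sensing and radar [15-17]. To our knowledge, the cancellation identity, Eq. (6), and the two bounds, Eqs. (2) and (12), are new. No experiment or simulation is reported.

## 2. Long haul optical links and the propagation delay limit

We use the propagation model of [8]. Position $x$ is measured in units of one-way delay. Light crossing $dx$ at time $t$ acquires the phase $n(x,t)\,dx$ in either direction. When statistics are needed, $n$ is uncorrelated in position, with one-sided spectral density $s(x,f)$ per unit delay. We write $\omega=2\pi f$.

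Stations $0,\dots,N$ divide the link into spans of delays $\tau_k$, whose sum is $\tau$. Station 0 holds the reference, of phase $\theta_0$, which we take as noiseless. Station $k$ holds a laser of free-running phase $\theta_k$ and spectrum $S_k(f)$, uncorrelated with the other noises. The task is to determine $\theta_N-\theta_0$.

For a span of delay $\tau_k$ joining stations A and B, the two beat-note phases are

$$
\begin{aligned}
\varphi_A(t)&=\theta_B(t-\tau_k)-\theta_A(t)+\int_0^{\tau_k} n(x,t-x)\,dx,\\
\varphi_B(t)&=\theta_A(t-\tau_k)-\theta_B(t)+\int_0^{\tau_k} n(x,t-\tau_k+x)\,dx .
\end{aligned}\tag{1}
$$

A wave leaving A with phase $\theta_A+\psi$ reaches B with phase $\theta_B+\varphi_B+\psi(t-\tau_k)$. Reflections, regeneration and modulators at the stations therefore add no information to Eq. (1). In any linear time-invariant scheme based on transmitted light, the estimate of $\theta_N-\theta_0$ is a linear combination of the $2N$ beat notes. For a distribution link, this estimate is $\theta_N$ minus the delivered phase. This class contains the methods of [1-14], including narrowband filtering by the station lasers.

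We first establish the limit of the whole class. Let $0<\omega\tau<\pi/2$. In each span, choose $x_k$ such that $\int s\sin 2\omega(x-x_k)\,dx=0$. Such a point exists because the integral changes sign as $x_k$ crosses the span. With $\xi=x-x_k$, define

$$
C_k=\int_{\text{span }k}s\cos^2\omega\xi\,dx,\qquad D_k=\int_{\text{span }k}s\sin^2\omega\xi\,dx,\qquad D=\sum_kD_k .
$$

The error spectrum of every scheme in the class then satisfies

$$
S_{\rm err}(f)\ \ge\ \frac{\cos^2\omega\tau}{\dfrac1D+\displaystyle\sum_{k=1}^N\left(\frac{\omega^2\tau_k^2}{C_k}+\frac1{S_k}\right)} .\tag{2}
$$

To prove this, we construct a perturbation at frequency $f$ with $\theta_0=0$ and $\theta_N=1$ which leaves all the beat notes at zero. Let $a_k$ and $b_k$ be the delays from $x_k$ to stations $k-1$ and $k$. By Eq. (1), both beat notes of span $k$ vanish when

$$
\begin{aligned}
\int n\cos\omega\xi\,dx&=iP_k, & P_k&=\theta_{k-1}\sin\omega a_k+\theta_k\sin\omega b_k,\\
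\int n\sin\omega\xi\,dx&=-iQ_k, & Q_k&=\theta_k\cos\omega b_k-\theta_{k-1}\cos\omega a_k .
\end{aligned}\tag{3}
$$

By the choice of $x_k$, a solution is

$$
n=is\left(\frac{P_k}{C_k}\cos\omega\xi-\frac{Q_k}{D_k}\sin\omega\xi\right),\qquad \int\frac{|n|^2}{s}\,dx=\frac{P_k^2}{C_k}+\frac{Q_k^2}{D_k}.
$$

Define the $\theta_k$ recursively by $Q_k=\lambda D_k$, with $\lambda>0$ fixed by $\theta_N=1$. They are positive and satisfy $\theta_k\ge\theta_{k-1}\cos\omega a_k+\lambda D_k$. Since $\prod_k\cos\omega a_k\ge\cos\omega\tau$, we obtain

$$
\lambda D\le\frac1{\cos\omega\tau},\qquad\theta_k\le\frac1{\cos\omega\tau},\qquad P_k\le\frac{\omega\tau_k}{\cos\omega\tau}.
$$

The error of a linear scheme has the form $\int Hn\,dx+\sum H_k\theta_k$, and its spectrum is $S_{\rm err}=\int|H|^2s\,dx+\sum|H_k|^2S_k$. For our perturbation the estimate is zero, so the error has modulus one. The Cauchy-Schwarz inequality gives

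$$
1\le S_{\rm err}\left[\lambda^2D+\sum_k\left(\frac{P_k^2}{C_k}+\frac{\theta_k^2}{S_k}\right)\right],
$$

and Eq. (2) follows.

At low frequency, and unless a station already holds a laser quieter than the compensated link, the bound reduces to

$$
D\simeq\omega^2J(f),\qquad J(f)=\sum_k\int_{\text{span }k}s(x,f)\,(x-x_k)^2\,dx .\tag{4}
$$

Here $x_k$ becomes the center of mass of the noise. This is the level reached by applying the optimal time shift of [13,14] in each span. Further linear processing of the transmitted light cannot lower it.

Backscattered light escapes this argument because it originates inside the span. Consider light from A which is scattered at position $x$ and time $t$, and beats with the laser of A at time $t+x$. Apart from the fixed phase of the scatterer, its phase is $r_A=u_A+v_A$, where

$$
\begin{aligned}
u_A(x,t)&=\theta_A(t-x)+\int_0^xn(y,t-x+y)\,dy,\\
v_A(x,t)&=-\theta_A(t+x)+\int_0^xn(y,t+x-y)\,dy .
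\end{aligned}\tag{5}
$$

Define $r_B=u_B+v_B$ in the same way, with positions measured from B. Split the span at any meeting point into two arms of delays $a$ and $b$. Then

$$
\boxed{\ \theta_B(t)-\theta_A(t)=\frac{\varphi_A(t+a)-\varphi_B(t+b)}2-\frac12\int_0^a\partial_tr_A\,dx+\frac12\int_0^b\partial_tr_B\,dx\ }\tag{6}
$$

Indeed, Eq. (5) gives $\partial_tu_A=n-\partial_xu_A$ and $\partial_tv_A=\partial_xv_A-n$. The noise drops out of their sum, so that $\partial_tr_A=\partial_x(v_A-u_A)$. Integrating over the arm,

$$
\int_0^a\partial_tr_A\,dx=v_A(a,t)-u_A(a,t)+2\theta_A(t).\tag{7}
$$

The same relation holds for B. The transmitted waves cross both arms, hence $\varphi_A(t+a)=u_B(b,t)+v_A(a,t)$ and $\varphi_B(t+b)=u_A(a,t)+v_B(b,t)$. Subtracting the two versions of Eq. (7) gives Eq. (6).

The first term of Eq. (6) is the usual two-way signal, and the integrals are exactly its delay error. The identity involves no expansion in $\omega\tau$ and no statistical assumption. It therefore holds for nonstationary, inhomogeneous or spatially correlated noise. When it is summed over the spans, the intermediate laser phases cancel.

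Moreover, only the *frequency* of the backscattered light appears. The Rayleigh phase, which fades and slips, never has to be followed over long times.

## 3. The reflectometry station

A real station samples the backscatter at a finite rate and sees it through speckle. We now specify such a station and bound its error.

Each arm is divided into at most $K$ cells of delay $\delta$. Alongside the continuous carrier, the station sends a burst of $M$ consecutive pulses of duration $2\delta$, derived from its laser at $M$ different frequencies. Frequency diversity is a standard remedy for fading [15,16]. The burst is repeated with a period $T$ longer than the round trip of the span.

We use the range-gated Gaussian model of Rayleigh scattering. For a given cell, pulse $m$ of burst $j$ yields the amplitude

$$
E_{mj}=\int_{\rm cell}F_m(x)\exp\!\big[i\,r\big(x,\,t_0+jT+\eta_m(x)\big)\big]\,dx+e_{mj}.\tag{8}
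$$

The instant $t_0$ depends on the cell, and the timing offsets satisfy $|\eta_m|\le M\delta$. The scattering amplitudes $F_m$ are static, circular, white and Gaussian, and are independent between cells and frequencies. The detection noises $e_{mj}$ are independent circular Gaussian variables. Both are independent of the fiber and laser noise. Within a cell all samples have the same mean signal and noise powers, whose ratio is at least $\mu$.

For each pair of successive bursts, the station computes the pulse-pair phase [17]

$$
\hat d=\arg\sum_mE_{m,j+1}E_{mj}^* .\tag{9}
$$

It unwraps this phase from cell to cell along the arm, starting from zero at the station. The value $\hat d/T$ is assigned to $\partial_tr$ in the cell between $t_0+jT$ and $t_0+(j+1)T$.

To match this sampling, the beat notes are smoothed by a unit-area triangle of half-width $T$. Its response is $\Lambda(f)=[\sin(\pi fT)/\pi fT]^2$. Equation (6), summed over the spans, then estimates $\theta_N-\theta_0$ smoothed by the same triangle. We observe the error through a measurement filter with a nonnegative impulse response of unit area. Its response $G(f)$ vanishes above a frequency $f_h<1/2T$.

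Like any phase reflectometer, the station has a finite tracking range. Let $d_m(x)$ be the change of $r$ in Eq. (8) between the two bursts. Let $\bar d_m=\langle d_m\rangle$ be its average over the cell, and set

$$
\alpha=\max_{m,m'}\big\langle|d_m-\bar d_{m'}|^3\big\rangle^{1/3}.
$$

We assume, for every cell and pair of bursts and for all $m,m'$, that

$$
\alpha\le\tfrac12,\qquad \mathbb E\,\alpha^6\le\alpha_0^6,\qquad|\bar d_m-\bar d_{m'}^{\rm \,prev}|\le\tfrac32 .\tag{10}
$$

Here "prev" denotes the preceding cell, with the value zero at the station. No Gaussian statistics are assumed for the fiber noise.

To state the result, let $J$ be given by Eq. (4), with the meeting points as the $x_k$. Let $\ell_k$ be the total delay of the arms probed by station $k$, and put $J_k=\ell_k^2\min(1,\omega^2\ell_k^2)\,S_k$. For a spectrum $V$, extended evenly to negative frequencies, define

$$
\mathcal A[V]^2=\int_0^{f_h}|G|^2\omega^2\Big[\sum_{l\ne0}V(f+l/T)+(\omega M\delta)^2V(f)\Big]df .\tag{11}
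$$

Finally, let $\rho=7\mu/[8(1+\mu)]$, $R=\rho^2/(1-\rho^2)$ and $q=(1+R/2)^{-M}$. At any time, the rms phase error of the whole link satisfies

$$
\begin{aligned}
\varepsilon\le{}&\mathcal A[J]+\sum_k\mathcal A[J_k]\\
&+\frac{\tau}{2T}\left\{\sqrt{\frac\delta\tau\left(\frac1{4(M+1)}+\frac{\pi^2}{8R(M-1)}\right)}+\frac{4\alpha_0^3}{21}+2\pi\sqrt{K^3q}\right\}.
\end{aligned}\tag{12}
$$

The first line bounds the error that would remain if $\hat d$ were equal to $\bar d=\sum_m\bar d_m/M$. The second line bounds the effect of $\hat d-\bar d$. We derive them in turn and add them by the triangle inequality.

For the first line, take perturbations proportional to $e^{i\omega't}$. Equation (5) gives $r=2c(x)e^{i\omega't}$, with

$$
c(x)=\int_0^xn(y)\cos\omega'(x-y)\,dy-i\theta\sin\omega'x .
$$

Holding $\bar d/T$ for one period amounts to differentiating the linear interpolation of the samples. The interpolation of $e^{i\omega't}$ is $\sum_l\Lambda(f)\,e^{2\pi ilt_0/T}e^{i\omega t}$, where $f=f'-l/T$. At most one value of $l$ passes the measurement filter. The term $l=0$ with $\eta_m=0$ is the exact correction of Eq. (6), smoothed by the triangle. The error of one arm therefore has the amplitude

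$$
i\omega\,G\Lambda\int_0^ac(x)\chi(x)\,dx .
$$

For $l=0$, $\chi$ is the mean over $m$ of $e^{i\omega\eta_m}-1$, so $|\chi|\le|\omega|M\delta$. For $l\neq0$, it is a mean of phase factors, so $|\chi|\le1$.

In this integral the coefficient of $n(y)$ is at most $(a-y)\max|\chi|$ in modulus, and $a-y$ is the distance to the meeting point. The coefficient of $\theta$ is at most $a\min(1,|\omega'|a)\max|\chi|$. We add the fiber contributions in power and those of each laser in amplitude. Integrating over $f'$ and using $\Lambda\le1$ gives the first line of Eq. (12).

For the second line, fix the fiber and laser perturbations and normalize the amplitudes to unit variance. The correlation between successive samples is then

$$
\gamma_m=\frac{\mu'}{1+\mu'}\langle e^{id_m}\rangle,
$$

where $\mu'\ge\mu$ is the signal-to-noise ratio of the cell. Since $1-\alpha^2/2\ge7/8$, we have $|\gamma_m|\ge\rho$.

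The sum $U=\sum_m|E_{mj}|^2$ has a gamma distribution of order $M$, and the weights $p_m=|E_{mj}|^2/U$ are uniform on the simplex. Gaussian regression of $E_{m,j+1}$ on $E_{mj}$ gives

$$
\frac1U\sum_mE_{m,j+1}E_{mj}^*=\Gamma+\frac{zW}{\sqrt U},\qquad\Gamma=\sum_mp_m\gamma_m .\tag{13}
$$

Here $z^2=\sum p_m(1-|\gamma_m|^2)\le1-\rho^2$, and $W$ is a unit circular Gaussian variable independent of the $E_{mj}$. We write the argument of Eq. (13) as $d_p+\beta+\zeta$ and treat the three parts separately.

The first part is $d_p=\sum p_m\bar d_m$. It has mean $\bar d$ and variance $\sum_m(\bar d_m-\bar d)^2/[M(M+1)]$, which is at most $1/[4(M+1)]$.

The second part is $\beta=\arg(\Gamma e^{-id_p})$. Averaged over the cell and with the weights $p_m$, the deviation $\epsilon=d_m-d_p$ has zero mean. By convexity, its third absolute moment is at most $\alpha^3$. The inequalities $\cos\epsilon\ge1-\epsilon^2/2$ and $|\sin\epsilon-\epsilon|\le|\epsilon|^3/6$ then give

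$$
|\Gamma|\ge\rho,\qquad|\beta|\le\frac{\alpha^3/6}{7/8}=\frac{4\alpha^3}{21}\le\frac1{42}.
$$

The third part is $\zeta=\arg[1+zW/(\Gamma\sqrt U)]$. The squared modulus of the random term is at most $Y=|W|^2/(RU)$, and

$$
\Pr(Y\ge\tfrac12)=\mathbb E\,e^{-RU/2}=q,\qquad\mathbb E\,Y=\frac1{R(M-1)} .
$$

When $Y<1/2$, we have $|\zeta|\le\arcsin\sqrt Y<\pi/4$ and $\zeta^2\le\pi^2Y/8$. Let $\zeta'$ equal $\zeta$ in that case and zero otherwise. By the symmetry of $W$, $\zeta'$ has zero mean given the $E_{mj}$. It is thus uncorrelated with $d_p$, and its variance is at most $\pi^2/[8R(M-1)]$.

It remains to check the unwrapping. If $Y<1/2$ in all cells of the arm, adjacent values of $d_p+\beta+\zeta$ differ by less than $3/2+1/21+\pi/2<\pi$, and the unwrapping is correct. The opposite event has probability at most $Kq$. In every case $|\hat d|\le\pi K$ and $|d_p|\le3K/2$, so the remainder $\hat d-d_p-\beta-\zeta'$ is at most $2\pi K$ in modulus. Its rms value is therefore at most $2\pi\sqrt{K^3q}$.

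Each of the $\tau/\delta$ cells enters Eq. (6) with the weight $\pm\delta/2T$. For fixed perturbations, the terms $d_p-\bar d+\zeta'$ are centered and independent between cells, so they add in variance. We add the biases $\beta$ and the remainders in amplitude. A nonnegative filter of unit area cannot increase a uniform rms bound, whatever the correlations in time. This gives the second line of Eq. (12) and completes the derivation.

## 4. Results and discussions

We apply the two bounds to a 540 km link with the span lengths of [2]: 11, 36, 103, 85 and 35 km, followed by the same spans in reverse order. A station is placed at each junction, and the meeting points are at mid-span. The total delay is $\tau=2.7$ ms and the optical frequency is $\nu=194.4$ THz.

We take uniform noise, $s=h/(\tau f^2)$ up to 30 Hz and no larger above. The value $h=1.3\times10^4$ rad² Hz reproduces the instability measured in [2] through the delay formula of [8]. This is only a calibration, since the real link was folded and its noise was not uniform.

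The station lasers have a frequency noise of $[1+10^6(\text{Hz}/f)^2]$ Hz²/Hz. The measurement filter is $G=1-|f|/f_h$ with $f_h=30$ Hz, whose impulse response is nonnegative. Its noise bandwidth is $\int G^2df=10$ Hz, and $\int G^2f^2df=900$ Hz³.

For these spans $\sum\tau_k^3=\tau^3/43.8$, hence

$$
\omega^2J=\frac{4\pi^2h\tau^2}{12\times43.8}=7.12\times10^{-3}\ \text{rad}^2/\text{Hz}.
$$

Below 30 Hz we have $D\ge0.999\,\omega^2J$. After weighting by $G^2$, the cosine in Eq. (2) lowers the bound by at most 2.6%. The other terms and the triangular smoothing lower it by less than 0.3%. Every linear scheme using only transmitted light thus has an rms error of at least 0.26 rad.

For the reflectometers we take 50 m cells ($\delta=0.25$ µs, $K=1030$), $M=100$ and $T=1.05$ ms. The peak probe power is 0.7 mW, which leaves 0.3 mW for the carrier under the 1 mW limit observed in [2]. We assume a backscatter of −72 dB per meter, a loss of 0.25 dB/km and an overall efficiency of 25%. The farthest cell then returns 5.7 detected photons per pulse. With shot-noise-limited heterodyne detection we can use $\mu=5$, which gives $R=1.135$ and $q=3\times10^{-20}$.

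We assume Eq. (10) with $\alpha_0=0.25$ rad. As an indication, the noise generated within one cell spreads $d_m$ by at most $(4\pi^2hT\delta/3\tau)^{1/2}=0.13$ rad rms. The assumption also requires little fiber noise on the 50 µs scale of a burst, in line with the roll-off above 100 Hz reported in [2].

The sampling terms follow from

$$
\sum_{l\ne0}\frac1{(f+l/T)^{2}}=\frac{\pi^2T^2}{\sin^2\pi fT}-\frac1{f^2}\le3.3\,T^2\qquad(f\le30\ \text{Hz}).
$$

The fiber noise left by sampling is thus below the limit of Eq. (4) by a further factor of about $3.3(fT)^2$. The usual $f^2$ rejection law becomes an $f^4$ law, down to the floor set by the second line of Eq. (12).

The five contributions to Eq. (12) are at most 4.9 mrad for fiber sampling, 1.5 mrad for the lasers, 1.5 mrad for speckle and detection, 3.9 mrad for the bias and 0.1 mrad for unwrapping. Their sum gives $\varepsilon<12$ mrad.

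The second difference of the phase error has an rms value of at most $4\varepsilon$. At averaging time $t_a$, the Allan deviation of this error therefore obeys

$$
\sigma_y(t_a)\le\frac{2\sqrt2\,\varepsilon}{2\pi\nu\,t_a}<2.8\times10^{-17}\,\frac{1\ \text{s}}{t_a}.\tag{14}
$$

Table 1 compares the methods. The proposed link is at least 49 dB below the level of [2]. More significantly, it is at least 26 dB below any linear scheme that uses only transmitted light with the same ten spans.

**Table 1.** Calculated errors of the 540 km model link in a 10 Hz noise bandwidth. The first four rows are the low-frequency delay limits, which are white phase noise.

| Method | rms phase (rad) | $\sigma_y$ at 1 s |
|---|---|---|
| Single span, round trip [2,8] (calibration) | 3.5 | $5\times10^{-15}$ |
| Single span, optimal time shift [10-14] | 1.8 | $2.5\times10^{-15}$ |
| Ten cascaded spans [4,9] | 0.53 | $7.6\times10^{-16}$ |
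| Ten spans, optimal time shift in each | 0.27 | $3.8\times10^{-16}$ |
| Ten spans, any linear transmitted-light scheme, Eq. (2) | ≥ 0.26 | |
| **Ten spans with backscatter correction, Eq. (12)** | **< 0.012** | $\mathbf{<2.8\times10^{-17}}$ |

The correction can also be applied in real time. Let a conventional cascade deliver light with a phase error $\psi$, at its delay limit of $4\omega^2J$. A local beat note with laser $N$ turns our estimate into a measurement of $\psi$ with the same error. All the data can reach the last station within $\tau+T+\max_k\tau_k/2+M\delta<4.1$ ms, so we allow a latency $t_L=5$ ms.

A modulator placed after the measurement point subtracts the result. This multiplies $\psi$ by $1-\Lambda e^{-i\omega t_L}$, whose modulus is at most $\omega t_L+(\omega T)^2/12$. In a 1 Hz noise bandwidth ($f_h=3$ Hz), this residue is below 5.1 mrad and Eq. (12) gives less than 5.7 mrad. The delivered light is then within 11 mrad rms of the reference. Equation (2) gives 84 mrad in this bandwidth, so the real-time gain is at least 17 dB.

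Robustness benefits from the fact that each pair of bursts is processed separately. A $2\pi$ unwrapping error over a whole arm produces a transient of area $\pi a$, which is less than 25 mrad high after the 10 Hz filter. Unlike a cycle slip of the carrier, it leaves no permanent phase step.

These results have three limitations. First, Eq. (10) must be checked on each route. A strong vibration concentrated in a few cells, as on an aerial section, can violate it. Equation (6) then remains true, but Eq. (12) no longer applies.

Second, the model is scalar and reciprocal, with ideal range gates, carrier beat notes and time bases. It omits polarization effects, crosstalk between pulses, connector echoes, the Kerr and Sagnac effects, and interferometer noise. These will add to Eq. (14) in a real link and may exceed it.

Third, our bound on the speckle terms does not decrease with the bandwidth. It proves an advantage only for noise bandwidths above about 5 mHz. We claim no improvement of the long-term floors measured in [3-7].

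## 5. Conclusion

We have shown that the delay error of an optical link equals the Doppler shift of its backscattered light, summed along the fiber according to Eq. (6). This signal gives access to noise which no linear processing of the transmitted light can remove. For a ten-span model of a 540 km Internet link, with sub-milliwatt probes and equipment only at the span ends, the calculated instability is below $3\times10^{-17}$ at 1 s. The phase noise is at least 26 dB below the limit of cascaded, two-way and optimally timed links, and a gain of at least 17 dB remains in real time in a 1 Hz bandwidth. An experimental demonstration is still needed, and a single span with both ends in one laboratory would suffice to test Eq. (6). If confirmed, the method would shorten remote clock comparisons and bring the coherence of the best lasers to more distant users.

## References

1. L.-S. Ma, P. Jungner, J. Ye, and J. L. Hall, "Delivering the same optical frequency at two places: accurate cancellation of phase noise introduced by an optical fiber or other time-varying path," Opt. Lett. **19**, 1777 (1994).
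2. O. Lopez, A. Haboucha, B. Chanteau, C. Chardonnet, A. Amy-Klein, and G. Santarelli, "Ultra-stable long distance optical frequency distribution using the Internet fiber network," Opt. Express **20**, 23518 (2012).
3. S. Droste *et al.*, "Optical-frequency transfer over a single-span 1840 km fiber link," Phys. Rev. Lett. **111**, 110801 (2013).
4. N. Chiodo *et al.*, "Cascaded optical fiber link using the internet network for remote clocks comparison," Opt. Express **23**, 33927 (2015).
5. E. Cantin *et al.*, "An accurate and robust metrological network for coherent optical frequency dissemination," New J. Phys. **23**, 053027 (2021).
6. M. Schioppo *et al.*, "Comparing ultrastable lasers at $7\times10^{-17}$ fractional frequency instability through a 2220 km optical fibre network," Nat. Commun. **13**, 212 (2022).
7. F.-X. Chen *et al.*, "E-21 level instability frequency dissemination over 2067 km noisy telecommunication infrastructure," arXiv preprint.
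8. P. A. Williams, W. C. Swann, and N. R. Newbury, "High-stability transfer of an optical frequency over long fiber-optic links," J. Opt. Soc. Am. B **25**, 1284 (2008).
9. O. Lopez *et al.*, "Cascaded multiplexed optical link on a telecommunication network for frequency dissemination," Opt. Express **18**, 16849 (2010).
10. C. E. Calosso *et al.*, "Frequency transfer via a two-way optical phase comparison on a multiplexed fiber network," arXiv:1308.2377 (2013).
11. A. Bercy *et al.*, "Two-way optical frequency comparisons over 100 km telecommunication network fibers," arXiv:1408.4989 (2014).
12. C. E. Calosso *et al.*, "Doppler-stabilized fiber link with 6 dB noise improvement below the classical limit," Opt. Lett. **40**, 131 (2015).
13. L. Wang, R. Xue, W. Jiao, L. Hu, J. Chen, and G. Wu, "Enhanced phase noise reduction in localized two-way optical frequency comparison," arXiv:2203.10556 (2022).
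14. C. A. McLemore *et al.*, "Redefining the limits of real-time noise cancellation in optical fiber links," arXiv:2604.13985 (2026).
15. É. Awwad *et al.*, "Distributed acoustic sensing over deployed telecommunication fiber networks: opportunities and challenges," arXiv:2609.26136 (2026).
16. A. H. Hartog *et al.*, "The use of multi-frequency acquisition to significantly improve the quality of fibre-optic-distributed vibration sensing," Geophys. Prospect. **66** (S1), 192 (2018).
17. K. S. Miller and M. M. Rochwarger, "A covariance approach to spectral moment estimation," IEEE Trans. Inf. Theory **18**, 588 (1972).
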